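\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sW}{\mathscr{W}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}

\begin{document}

\title[The Druel--Paris characterizations]{A short proof of the Druel--Paris
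characterizations of projective spaces and hyperquadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Starting with Mori \cite{Mor79}, several authors have shown that a sufficiently
positive subsheaf of the tangent bundle, or of one of its powers, forces a
projective manifold to be a projective space or a quadric (see
\cite{Wah83,AW01,Ara06,ADK08}). Druel and Paris \cite{DP13} treated arbitrary
tensor powers, and the recent characterizations of Ghosh \cite{Gho26} and
Ghosh--Kov\'acs \cite{GK26} rely on their result. Related statements about
slopes are due to H\"oring \cite{Hor14} and Araujo--Druel \cite{AD19}.

\medskip

This note gives a simpler proof of the two theorems of Druel and Paris, of which
theirs is the only earlier proof we know. We write $Q_n\subset\bP^{n+1}$ for a
smooth quadric and $\sO_{Q_n}(1)$ for its hyperplane bundle.

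\begin{thma}
Let $r,k\ge 1$, and let $\sE$ be an ample vector bundle of rank $r+k$ on a
complex projective manifold $X$ of dimension $n$. If
$T_X^{\otimes r}\otimes\det(\sE)^{-1}$ has a nonzero section, then
$X\simeq\bP^n$ and $\det(\sE)\simeq\sO_{\bP^n}(l)$, where
$r+k\le l\le \frac{r(n+1)}{n}$.
\end{thma}

\begin{thmb}
Let $\sE$ be an ample vector bundle of rank $r\ge 1$ on a complex projective
manifold $X$ of dimension $n$. If $T_X^{\otimes r}\otimes\det(\sE)^{-1}$ has a
nonzero section, then one of the following holds:
\begin{enumerate}
\item $X\simeq\bP^n$ and $\det(\sE)\simeq\sO_{\bP^n}(l)$, where
$r\le l\le\frac{r(n+1)}{n}$;
\item $X\simeq Q_n$, $\sE\simeq\sO_{Q_n}(1)^{\oplus r}$, and $r=2i+nj$ for some
integers $i,j\ge 0$.
\end{enumerate}
\end{thmb}

As in \cite{AW01,ADK08,DP13}, we study the quotient of $X$ by a minimal family
of rational curves. Druel and Paris identify its fibers by induction on the
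dimension, and prove a separate vanishing theorem for each kind of fibration
that arises. Our argument has no induction and rests on two observations. The
first is that quadric fibrations, conic bundles and
$\bP^1\times\bP^1$-fibrations are all excluded by one numerical statement, a
quick consequence of Kawamata--Viehweg vanishing, which does not require
identifying the fibers (Proposition \ref{prop:fano}). The second concerns the
remaining case of a projective space bundle. There we take a free horizontal
rational curve of least degree, break it with several points fixed, and count
components (Lemma \ref{lem:break}). This shows that the curve is unsplit, so $X$
has a second bundle structure. At least half of the $r$ factors of the given
tensor must be tangent to each of the two bundles, and this leaves only
$\bP^1\times\bP^1$.

We do not use Wahl's theorem, the lifting of derivations to normalizations and
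resolutions, the stability of $T_{Q_n}$, Weyl's description of orthogonal
invariants, or minimal rational curves on the open base of the quotient. No
result of \cite{DP13} is assumed. Apart from textbook material, we quote
Theorems \ref{thm:slopes}, \ref{thm:bundle} and \ref{thm:classical} below. The
last two also underlie \cite{DP13}. The first is more recent: it gives the
general properties of slopes with respect to movable classes, whose counterparts
for complete intersection curves are used in \cite{DP13}.

\medskip

All varieties are defined over $\bC$, and $\bP(V)$ is the space of
one-dimensional quotients of $V$.

\section{Proofs}

\subsection{Projective spaces and hyperquadrics}
We begin with the twisted tensors on the two model varieties.

\begin{lemma}\label{lem:projective}
Let $V$ be a vector space of dimension $d+1\ge 2$, and let $0\le i\le l$ be
integers. The $GL(V)$-module $H^0(\bP(V),T_{\bP(V)}^{\otimes i}(-l))^*$ is a
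direct sum of Schur powers $S^\nu V$, with $\nu$ a partition of $l$. It is zero
unless $i\ge\frac{dl}{d+1}$.
\end{lemma}

\begin{proof}
Let $\sQ=T_{\bP(V)}(-1)$ be the tautological rank $d$ quotient of $V^*$. Then
$T_{\bP(V)}^{\otimes i}(-l)$ is a direct sum of bundles $(S^\lambda\sQ)(i-l)$,
where $\lambda=(\lambda_1,\dots,\lambda_d)$ is a partition of $i$. By the
Borel--Weil theorem, the space of sections of such a bundle is
$S^{(\lambda_1,\dots,\lambda_d,l-i)}V^*$ if $\lambda_d\ge l-i$, and zero
otherwise. In the first case $i\ge d(l-i)$.
\end{proof}

\begin{lemma}\label{lem:quadric}
If $n\ge 2$ and $(T_{Q_n}(-1))^{\otimes r}$ has a nonzero section $s$, then
$r=2i+nj$ with $i\ge 0$ and $j\in\{0,1\}$.
\end{lemma}

\begin{proof}
The equation of $Q_n$ induces a nondegenerate quadratic form on $T_{Q_n}(-1)$.
Let $V$ be the fiber at a point $x$ with $s(x)\neq 0$. A nonzero isotropic
vector $v\in V$ is tangent to a line of $Q_n$. On this line
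$T_{Q_n}(-1)\simeq\sO(1)\oplus\sO^{\oplus n-2}\oplus\sO(-1)$, and the filtration
by degrees induces $\bC v\subset v^\perp\subset V$. Let $v'\notin v^\perp$ be
isotropic, and let $\bC^*$ act with weights $1,0,-1$ on $v$,
$\langle v,v'\rangle^\perp$, $v'$. Summands of negative degree have no sections,
so only nonnegative weights occur in $s(x)$. Exchanging $v$ and $v'$ shows that
$s(x)$ is fixed by $\bC^*$. Hence $s(x)$ is fixed by every maximal torus of
$SO(V)$, and so by $SO(V)$.

Expand $s(x)$ in an orthonormal basis. It is unchanged when two basis vectors
change sign. So in any monomial that occurs, the multiplicities of the $n$ basis
vectors are all even or all odd.
\end{proof}

\subsection{Fibrations over curves}
The results of this section are variants of the fact that a relative
anticanonical divisor is never ample (see \cite[Theorem 3.1]{ADK08} and
\cite[Section 5]{AD13}). The method of deriving such positivity from a vanishing
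theorem goes back to Koll\'ar \cite{Kol86}.

\begin{lemma}\label{lem:curve}
Let $h:W\to B$ be a morphism from a projective manifold onto a smooth curve,
whose fibers are connected and have simple normal crossing support. Let $M$ be a
nef and big $\bQ$-divisor on $W$ such that a multiple of $K_W+M$ is trivial on
the general fiber $F$. Then $(K_{W/B}+M)\cdot\sigma>0$ for every section
$\sigma$ of $h$.
\end{lemma}

\begin{proof}
The divisor $K_{W/B}+M$ is $\bQ$-linearly equivalent to a vertical one.
Subtracting rational multiples of fibers, we can write $K_{W/B}+M\equiv D+cF$,
where $c\in\bQ$ and $D$ is an effective vertical $\bQ$-divisor whose support
contains no whole fiber. As $D\cdot\sigma\ge 0$, it suffices to show that $c>0$.
If $c\le 0$, then $M-cF$ is nef and big. Since
\[
\lceil D\rceil+h^*K_B\equiv K_W+(M-cF)+(\lceil D\rceil-D),
\]
Kawamata--Viehweg vanishing gives $H^1(W,\sO_W(\lceil D\rceil+h^*K_B))=0$. But
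$h_*\sO_W(\lceil D\rceil)=\sO_B$ by the choice of $D$. So this group contains
$H^1(B,\omega_B)\neq 0$ by the Leray spectral sequence, a contradiction.
\end{proof}

\begin{notation}\label{not:fibration}
Let $X$ be a projective manifold. A \emph{fibration} of $X$ is a smooth proper
morphism $\pi:X_0\to Y_0$ with connected fibers, from a dense open subset of $X$
onto a smooth quasi-projective variety. We write $T_\pi\subset T_X$ for the
saturated subsheaf extending $T_{X_0/Y_0}$. Like any saturated subsheaf, it is a
subbundle outside a closed subset of codimension at least $2$. A curve is
\emph{horizontal} if it meets $X_0$ and does not lie in a fiber.

From now on, $B\subset X$ is a general complete intersection curve for a fixed
projective embedding. It avoids any given closed subset of codimension at least
$2$, and it is horizontal if $\dim Y_0\ge 1$.
\end{notation}

\begin{prop}\label{prop:fano}
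Let $\pi$ be a fibration of $X$ with general fiber $F$, let $\sG\subset T_\pi$
be a nonzero saturated subsheaf, and let $M$ be an ample $\bQ$-divisor on $X$.
Assume that
\[
-K_F\equiv c_1(\sG)_{|F}\equiv M_{|F}
\qquad\text{and}\qquad c_1(\sG)\cdot B\ge M\cdot B.
\]
Then $\sG=T_X$ and $F=X$.
\end{prop}

\begin{proof}
Set $p=\rank\sG$. As $F$ is Fano, $\det(\sG)_{|F}\simeq\omega_F^{-1}$. So $\sG$
yields a nonzero section of
$\wedge^pT_F\otimes\omega_F\simeq\Omega_F^{\dim F-p}$. A Fano manifold has no
nonzero holomorphic form of positive degree. Hence $p=\dim F$ and $\sG=T_\pi$.
(This step is taken from the proof of \cite[Theorem 6.3]{ADK08}.)

Suppose that $F\neq X$. We use the graph of the foliation $T_\pi$ along $B$, a
construction of Bogomolov and McQuillan \cite{BM16}. Let $W'\subset B\times X$
be the closure of $(B\cap X_0)\times_{Y_0}X_0$. It is irreducible of dimension
$p+1$, and so is its image in $X$, because $B$ is horizontal. The sheaf $T_\pi$
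is an integrable subbundle near $B$. So each point of $B$ has an analytic
neighborhood $U\subset X$ on which $T_\pi$ is defined by a submersion $u$ with
connected fibers. The manifold
\[
\Lambda=\{(b,x)\in(B\cap U)\times U\mid u(b)=u(x)\}
\]
is smooth over $B$, and its relative tangent bundle along the diagonal is
${T_\pi}_{|B\cap U}$. Its fibers over $B\cap X_0$ lie in $W'$, so
$\Lambda\subset W'$. As $\dim\Lambda=p+1$, it is a smooth local branch of $W'$,
and therefore lifts to an open subset of the normalization of $W'$.

Let $W$ be a resolution of this normalization such that the fibers of $W\to B$
have simple normal crossing support, chosen to be an isomorphism over the locus
where the map to $B$ is smooth. The diagonal lifts to a section $\sigma$ with
$K_{W/B}\cdot\sigma=-c_1(T_\pi)\cdot B$. The pull-back of $M$ to $W$ is nef and
big, and $K_F+M_{|F}\sim_{\bQ}0$ since $F$ is Fano. Lemma \ref{lem:curve} gives
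$M\cdot B>c_1(T_\pi)\cdot B$, contrary to the assumption.
\end{proof}

\subsection{Tools}
Let $X$ be a projective manifold of dimension $n$. A curve class $\alpha$ is
\emph{movable} if $D\cdot\alpha\ge 0$ for every effective divisor $D$. For a
nonzero torsion-free sheaf $\sG$, set
$\mu_\alpha(\sG)=c_1(\sG)\cdot\alpha/\rank\sG$, and let $\mu_\alpha^{\max}(\sG)$
be the supremum of the slopes of its nonzero subsheaves.

\begin{thm}\label{thm:slopes}
Let $\alpha$ be a movable class on $X$.
\begin{enumerate}
\item \textup{(\cite{CPe11,GKP16}; see \cite[Section 2]{CP19})} The supremum
$\mu_\alpha^{\max}(T_X)$ is attained by a saturated subsheaf, and
$\mu_\alpha^{\max}(T_X^{\otimes j})=j\,\mu_\alpha^{\max}(T_X)$ for all $j\ge 0$.
\item \textup{(\cite[Theorem 1.3]{CP19} and \cite{BDPP13})} If
$\mu_\alpha^{\max}(T_X)>0$, then $X$ is uniruled.
\end{enumerate}
\end{thm}

By a \emph{family} we mean an irreducible component $H$ of
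$\mathrm{RatCurves}^n(X)$ whose curves dominate $X$. It is \emph{unsplit} if it
is proper, and \emph{minimal} if its curves through a general point form a
proper scheme. Every uniruled $X$ has a minimal family. A general member
$f:\bP^1\to X$ of a minimal family avoids any given closed subset of codimension
at least $2$, and satisfies
\begin{equation}\label{eq:standard}
f^*T_X\simeq\sO(2)\oplus\sO(1)^{\oplus a}\oplus\sO^{\oplus n-a-1}
\end{equation}
for some $a\ge 0$, with $\sO(2)=T_{\bP^1}$ (see \cite[II.3.7, IV.2.9]{Kol96}).
Set $f^*T_X^+=\sO(2)\oplus\sO(1)^{\oplus a}$. At a general point $x$ of the
curve, this is the tangent space to the cone in $T_{X,x}$ formed by the tangent
vectors to curves of $H$ (see \cite[Proposition 2.3]{Hwa01}). So a saturated
subsheaf $\sG\subset T_X$ with $T_{\bP^1}\subset f^*\sG$ for general $f$ also
satisfies $f^*T_X^+\subset f^*\sG$.

The \emph{quotient} of $X$ by minimal families $H_1,\dots,H_m$ is a fibration
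whose fibers are the classes of points joined by chains of curves of the $H_k$
and their limits. If the $H_k$ are unsplit, then a divisor on $X$ of degree zero
on all their curves is numerically trivial on the fibers (see
\cite[IV.4.16, IV.3.13.3]{Kol96}).

\begin{thm}[{\cite{Ara06}; \cite[Theorem 2.6, Proposition 2.7 and its
proof]{ADK08}}]\label{thm:bundle}
Let $H$ be a minimal family. Suppose that a nonzero subsheaf of $T_X$ pulls back
to an ample bundle on a general member of $H$. Then the quotient by $H$ can be
taken to be a $\bP^d$-bundle $X_0\to Y_0$, such that the curves of $H$ meeting
$X_0$ are lines in its fibers. If $H$ is unsplit, one can also arrange that
$\codim(X\setminus X_0)\ge 2$.
\end{thm}

\begin{thm}\label{thm:classical}
Let $X$ be a Fano manifold of Picard number one.
\begin{enumerate}
\item \textup{(\cite[Proposition 1.2]{AW01})} A vector bundle that pulls back to
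$\sO(1)^{\oplus r}$ on every member of an unsplit family is isomorphic to
$\sM^{\oplus r}$ for some line bundle $\sM$.
\item \textup{(\cite{KO73})} If $\omega_X^{-1}\simeq\sM^{\otimes n}$, then
$(X,\sM)\simeq(Q_n,\sO_{Q_n}(1))$.
\end{enumerate}
\end{thm}

Recall that $f:\bP^1\to X$ is \emph{free} if $f^*T_X$ is nef, and that every
rational curve through a very general point is free \cite[II.3.11]{Kol96}. The
next lemma produces free horizontal curves. It is related to
\cite[Lemma 1.2]{CPe98}, and the idea of proving that the base is uniruled comes
from \cite{DP13}.

\begin{lemma}\label{lem:horizontal}
Let $\pi:X_0\to Y_0$ be a fibration of $X$ which is a $\bP^d$-bundle, with
$0<d<n$ and $\codim(X\setminus X_0)\ge 2$. Let $\sL$ be an ample line bundle on
$X$, of degree $l$ on the lines in the fibers. Suppose that there is a nonzero
map $\sL_{|X_0}\to T_{X_0/Y_0}^{\otimes i}\otimes\pi^*T_{Y_0}^{\otimes j}$, with
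$0\le i\le l$ and $j\ge 0$. Then $X$ contains a free horizontal rational curve.
\end{lemma}

\begin{proof}
The sheaf $\sW=\big(\pi_*(T_{X_0/Y_0}^{\otimes i}\otimes\sL^{-1})\big)^*$ is
locally free and its formation commutes with base change, because the pair
$(X_0,\sL)$ is analytically locally trivial over $Y_0$. By assumption there is a
nonzero map $\sW\to T_{Y_0}^{\otimes j}$.

The curve $B$ lies in $X_0$, and $g=\pi_{|B}$ is finite. By Tsen's theorem,
$B\times_{Y_0}X_0$ is the projectivization of a vector bundle $\sV$. After
pulling back to a cover of $B$ of degree divisible by $l$ and twisting $\sV$, the
pull-back of $\sL$ becomes $\sO_{\bP(\sV)}(l)$. Then $\sV$ is ample, and by Lemma
\ref{lem:projective} the pull-back of $\sW$ is a sum of Schur powers of $\sV$ of
degree $l>0$. Thus $g^*\sW$ is ample.

Let $Y$ be a smooth projective compactification of $Y_0$, and let
$\sI\subset T_Y^{\otimes j}$ be a coherent subsheaf extending the image of
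$\sW$. The class $\alpha=g_*[B]$ is movable on $Y$, since the curves $g(B)$
dominate $Y$. As $\pi$ is flat and $B$ is general, $\sI$ is locally free along
$g(B)$. The bundle $g^*\sI$ is a quotient of $g^*\sW$, so $\mu_\alpha(\sI)>0$.
By Theorem \ref{thm:slopes}, $Y$ is uniruled. By Tsen's theorem again, a
rational curve through $y\in Y_0$ lifts to a rational curve through any point of
$\pi^{-1}(y)$. Hence a horizontal rational curve passes through a very general
point of $X$, and it is free.
\end{proof}

Horizontal curves of least degree are a familiar tool (see for instance
\cite{BCDD03}). Here we minimize among free curves only.

\begin{lemma}\label{lem:break}
Let $\pi$ be a fibration of $X$, and let $A$ be an ample $\bQ$-divisor of degree
at least $1$ on every rational curve. Let $S\subset\Hom(\bP^1,X)$ be a component
of the space of free horizontal morphisms of least $A$-degree, and let $f\in S$
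be general. If $e\ge 2$ is an integer such that
$h^0(f^*T_X(-e))>h^0(T_{\bP^1}(-e))$, then $\deg f^*A\ge e+1$.
\end{lemma}

\begin{proof}
Fix distinct points $p_1,\dots,p_e\in\bP^1$ and set $x_k=f(p_k)$. The variety
$S$ is smooth and stable under $\mathrm{Aut}(\bP^1)$. Taking $f$ very general,
we may therefore assume that each $x_k$ is a very general point of $X$, and that
the $x_k$ lie in distinct fibers of $\pi$. By generic smoothness, the fiber
through $f$ of the evaluation map $S\to X^e$ has dimension $h^0(f^*T_X(-e))$. By
minimality $f$ is birational onto its image, so the members of this fiber with
the same image as $f$ form a set of dimension $h^0(T_{\bP^1}(-e))$. Hence
$f(\bP^1)$ moves in a nontrivial family of curves through $x_1,\dots,x_e$.

By bend-and-break \cite[II.5]{Kol96}, this family degenerates to a connected,
non-integral cycle $\Gamma$ with rational components, which still contains all
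the $x_k$. A component of $\Gamma$ through $x_k$ is free and has smaller degree
than $f$. So it lies in the fiber of $\pi$ through $x_k$. This gives $e\ge 2$
pairwise disjoint components. Being connected, $\Gamma$ has at least one more.
Thus $\deg f^*A=A\cdot\Gamma\ge e+1$.
\end{proof}

\subsection{Characterizations of projective spaces and hyperquadrics}
Both theorems of the introduction follow from the next one.

\begin{thm}\label{thm:main}
Let $\sE$ be an ample vector bundle of rank at least $r\ge 1$ on a projective
manifold $X$ of dimension $n$, and let $s:\det(\sE)\to T_X^{\otimes r}$ be a
nonzero map. Then either $X\simeq\bP^n$, or $n\ge 2$ and
$(X,\sE)\simeq(Q_n,\sO_{Q_n}(1)^{\oplus r})$.
\end{thm}

\begin{proof}
Set $\sL=\det(\sE)$ and $A=\frac1r c_1(\sL)$. Since $\sE$ is ample,
$A\cdot C\ge 1$ for every rational curve $C$. In particular, a family of
$A$-degree less than $2$ is unsplit. By Theorem \ref{thm:slopes},
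\begin{equation}\label{eq:slope}
\mu_\alpha^{\max}(T_X)\ge A\cdot\alpha\qquad\text{for every movable class }\alpha,
\end{equation}
and $X$ is uniruled. We assume that $X\not\simeq\bP^n$, so that $n\ge 2$.

\medskip
\noindent\emph{Step 1. If some minimal family $H$ does not satisfy the
hypothesis of Theorem \ref{thm:bundle}, then the theorem holds.}

We adapt the argument given for Picard number one in \cite[Theorem 6.3]{ADK08}
and \cite{DP13}, using slopes for a class close to that of $H$. Let
$f:\bP^1\to X$ be a general member of $H$, with image $\ell$, and let $\pi$ be
the quotient by $H$. Fix an integer $t>nr\,\mu_B^{\max}(T_X)$. Applying
\eqref{eq:slope} to $t\ell+B$, we find a saturated subsheaf $\sG\subset T_X$, of
rank $p\ge 1$, with
\begin{equation}\label{eq:perturb}
t\,\big(\mu_\ell(\sG)-A\cdot\ell\big)+\big(\mu_B(\sG)-A\cdot B\big)\ge 0.
\end{equation}
The first bracket lies in $\frac1{pr}\bZ$, so by the choice of $t$ it is not
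negative. Thus $\mu_\ell(\sG)\ge A\cdot\ell\ge 1$. On the other hand, $f^*\sG$
is a subbundle of \eqref{eq:standard} and is not ample. This forces
\[
f^*\sG\simeq\sO(2)\oplus\sO(1)^{\oplus p-2}\oplus\sO
\qquad\text{and}\qquad \mu_\ell(\sG)=A\cdot\ell=1.
\]
So $H$ is unsplit, and \eqref{eq:perturb} becomes
$c_1(\sG)\cdot B\ge pA\cdot B$.

Since $f^*\sG$ contains $T_{\bP^1}$, it contains $f^*T_X^+$. Therefore
$f^*T_X^+\simeq\sO(2)\oplus\sO(1)^{\oplus p-2}$ and $-K_X\cdot\ell=p$. Since
$f^*(T_X/T_\pi)$ is trivial, $f^*T_\pi$ also contains $f^*T_X^+$. The subbundle
$f^*(\sG\cap T_\pi)$ thus contains $f^*T_X^+$ and is not ample, so its rank is
$p$. In other words, $\sG\subset T_\pi$.

The classes $-K_X$, $c_1(\sG)$ and $pA$ all have degree $p$ on $\ell$, so they
agree numerically on the fibers of $\pi$. Proposition \ref{prop:fano}, with
$M=pA$, shows that $p=n$ and that $X$ is the only fiber of $\pi$. Hence $X$ is
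Fano of Picard number one, and $-K_X\equiv nA$. On every member of $H$, the
bundle $\sE$ is ample of degree $r$ and rank at least $r$, so it is
$\sO(1)^{\oplus r}$. Theorem \ref{thm:classical} gives $\sE\simeq\sM^{\oplus r}$,
hence $\omega_X^{-1}\simeq\sM^{\otimes n}$, and then
$(X,\sM)\simeq(Q_n,\sO_{Q_n}(1))$.

\medskip

We may now assume that Theorem \ref{thm:bundle} applies to every minimal family.

\medskip
\noindent\emph{Step 2. Every minimal family $H$ is unsplit.}

Let $\ell$ be a general curve of $H$, and set $l=\sL\cdot\ell\ge r$. The
quotient $\pi:X_0\to Y_0$ by $H$ is a $\bP^d$-bundle with $0<d<n$. Over the open
set where $T_\pi$ is a subbundle, let $\Phi^m\subset T_X^{\otimes r}$ be the
subbundle spanned by the pure tensors with at least $m$ factors in $T_\pi$. Let
$i$ be the largest integer with $s(\sL)\subset\Phi^i$. The quotient
$\Phi^i/\Phi^{i+1}$ is a direct sum of copies of
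$T_\pi^{\otimes i}\otimes(T_X/T_\pi)^{\otimes r-i}$. So, outside a subset of
codimension at least $2$, there is a nonzero map
\begin{equation}\label{eq:graded}
\sL\to T_\pi^{\otimes i}\otimes(T_X/T_\pi)^{\otimes r-i}.
\end{equation}
Restricting it to a general fiber and applying Lemma \ref{lem:projective}, we
get
\begin{equation}\label{eq:half}
r\ \ge\ i\ \ge\ \frac{dl}{d+1}\ \ge\ \frac l2\ \ge\ \frac r2 .
\end{equation}
Suppose that $l\ge 2r$. Then $i=r$, $d=1$ and $l=2r$. So $-K_X$, $c_1(T_\pi)$
and $A$ all have degree $2$ on the fiber $\ell$, and \eqref{eq:graded} gives
$c_1(T_\pi)\cdot B\ge A\cdot B$. As $n\ge 2$, this contradicts Proposition
\ref{prop:fano}. Hence $A\cdot\ell<2$, and $H$ is unsplit.

\medskip
\noindent\emph{Step 3. There is an unsplit family $H'$ whose general curve is
horizontal for $\pi$.}

By Step 2 and Theorem \ref{thm:bundle}, we may assume that
$\codim(X\setminus X_0)\ge 2$. By \eqref{eq:graded} and Lemma
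\ref{lem:horizontal}, free horizontal rational curves exist. Choose $f$ as in
Lemma \ref{lem:break}, and let $e\ge 2$ be the largest degree of a line bundle
summand of $f^*T_X$. Since $f^*s\neq 0$, we have $\deg f^*A\le e$. Lemma
\ref{lem:break} then gives
\[
1\le h^0(f^*T_X(-e))\le h^0(T_{\bP^1}(-e)).
\]
So $e=2$, and $T_{\bP^1}$ is the only summand of degree $2$. If $\deg f^*A=2$,
then $f^*s$ takes its values in $T_{\bP^1}^{\otimes r}$. As $f$ is horizontal,
the image of $s$ in $(T_X/T_\pi)^{\otimes r}$ is then nonzero. This means that
$i=0$, contrary to \eqref{eq:half}. Hence $\deg f^*A<2$, and the family $H'$
containing $f$ is unsplit.

\medskip
\noindent\emph{Step 4. We have $(X,\sE)\simeq(Q_2,\sO_{Q_2}(1)^{\oplus r})$.}

Apply Step 2 to $H'$, and mark the corresponding objects with primes. Choose an
effective divisor on $Y_0$ that meets the image of $\ell'$ without containing
it. The closure of its preimage has degree zero on $\ell$ and positive degree on
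$\ell'$, so $\ell$ and $\ell'$ are not numerically proportional. Hence a fiber
of $\pi$ and a fiber of $\pi'$ have no curve in common. By generic smoothness,
$T_{\pi,x}\cap T_{\pi',x}=0$ at a general point $x$.

Expand $s(x)$ in a basis of $T_{X,x}$ containing bases of these two subspaces.
Each monomial that occurs has at least $i\ge r/2$ factors in $T_{\pi,x}$ and at
least $i'\ge r/2$ factors in $T_{\pi',x}$. So $i=i'=r/2$, and \eqref{eq:half}
gives $d=d'=1$ and $l=l'=r$. Moreover $s(x)\in\sG_x^{\otimes r}$, where $\sG$ is
the saturation of the rank two sheaf $T_\pi+T_{\pi'}$. Hence, outside a subset
of codimension at least $2$, the map \eqref{eq:graded} takes its values in
\[
T_\pi^{\otimes r/2}\otimes(\sG/T_\pi)^{\otimes r/2}\simeq\det(\sG)^{\otimes r/2}.
\]
So $c_1(\sG)-2A$ has nonnegative degree on $B$, $\ell$ and $\ell'$. On $\ell$
and $\ell'$, the sheaf $\sG$ is a subbundle of $\sO(2)\oplus\sO^{\oplus n-1}$,
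so its degree is at most $2$. Therefore $-K_X$, $c_1(\sG)$ and $2A$ all have
degree $2$ on both $\ell$ and $\ell'$.

Let $\psi$ be the quotient by $H$ and $H'$. Then $\sG\subset T_\psi$, and the
three classes agree numerically on the fibers of $\psi$. Proposition
\ref{prop:fano}, with $M=2A$, shows that $n=2$ and $-K_X\equiv 2A$. Thus $X$ is
a del Pezzo surface without $(-1)$-curves. It is not $\bP^2$, so
$X\simeq\bP^1\times\bP^1=Q_2$. The ample bundle $\sE$ has degree $r$ on every
line of both rulings. So it has rank $r$, and $\sE(-1)$ is trivial on all these
lines. Being trivial on one ruling, $\sE(-1)$ is a pull-back from $\bP^1$.
Restricting to a line of the other ruling shows that it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem A]
As $\rank\sE>r$, Theorem \ref{thm:main} gives $X\simeq\bP^n$. Write
$\det(\sE)\simeq\sO_{\bP^n}(l)$. Restricting $\sE$ to a line shows that
$l\ge r+k$, and Lemma \ref{lem:projective} with $i=r$ shows that
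$l\le\frac{r(n+1)}{n}$.
\end{proof}

\begin{proof}[Proof of Theorem B]
If $X\simeq\bP^n$, the bounds on $l$ follow as in the previous proof. Otherwise
Theorem \ref{thm:main} gives $n\ge 2$ and
$(X,\sE)\simeq(Q_n,\sO_{Q_n}(1)^{\oplus r})$, and Lemma \ref{lem:quadric} gives
the condition on $r$.
\end{proof}

\end{document}
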